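# The price of serial dependence in extreme value statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serial dependence multiplies the asymptotic variance of the standard estimators of the extreme value index, of extreme quantiles and of the integrated scedasis function by a factor $\sigma^2$. We determine how much of this loss is unavoidable. The factor $\sigma^2$ is the arithmetic mean of a spectral density built from the tail process. We prove that, when the dependence is not modelled, the smallest achievable factor is the geometric mean $\kappa$ of the same density. We construct estimators that attain $\kappa$ without knowing the dependence. The Hill estimator is efficient only if all extremes in a cluster have asymptotically the same size, and its inefficiency is unbounded. We also find the exact asymptotic minimax error probability over Hall–Welsh classes of time series.

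## 1. Introduction

Suppose that a tail is estimated from the $k$ largest of $n$ observations. For independent data there is an optimality theory. Hall and Welsh (1984) found the best rate for the extreme value index $\gamma$. Falk (1995) studied local asymptotic normality of exceedances. Drees (2001) derived minimax risk bounds from a white noise limit experiment.

For time series, the best known results are limit theorems for particular estimators.

- Hsing (1991) and Drees (2000, 2003) treated the Hill estimator, the generalized Pareto maximum likelihood estimator and extreme quantiles. Clustering multiplies their variances by a factor $\sigma^2\ge1$.
- Einmahl, de Haan and Zhou (2016) introduced heteroscedastic extremes. Bücher and Jennessen (2024) allowed serial dependence in that model and found the factor $\sigma^2$ for the scedasis estimators. Jennessen and Bücher (2024) added the Hill estimator.
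- Chavez-Demoulin and Guillou (2018) used weighted Hill estimators to remove bias under mixing. Li and Peng (2026) treated a local Hill estimator under local stationarity.

Practitioners use all exceedances, or decluster, or filter through a parametric model. These strategies have been compared with one another (Resnick and Stărică 1997; Fawcett and Walshaw 2007; Drees 2008). To my knowledge, no information bound under general extremal clustering has been available to compare them against.

This paper finds the bound and attains it. The table gives asymptotic variances multiplied by $k$.

| Target | Standard estimator | Optimal (new) |
|---|---|---|
| $\gamma>0$, Pareto tail | $\gamma^2\sigma^2$ | $\gamma^2\kappa$ |
| $\gamma>-1/2$, generalized Pareto tail | $(1+\gamma)^2\sigma^2$ | $(1+\gamma)^2\kappa$ |
| integrated scedasis $C(s)$ | $C(s)(1-C(s))\sigma^2$ | $C(s)(1-C(s))\kappa$ |

Theorem 1 describes $\kappa$. Theorem 2 is the lower bound, valid for all estimators based on the whole sample. Theorem 3 shows that it is attained. Theorem 4 removes the given threshold and solves the minimax problem with bias.

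The proofs borrow three ideas: the cluster representation of Planinić and Soulier (2018) and Janßen (2019), the outer functions of Szegő–Kolmogorov prediction theory, and the duality between linear estimation and hardest testing problems of Donoho (1994). The main new step is Proposition 8, which constructs least favourable time series with exactly prescribed margins.

## 2. Results

### 2.1 The constant $\kappa$

Let $\Theta=(\Theta_h)_{h\in\mathbb Z}$ be the spectral tail process of a stationary regularly varying series with unit Pareto margins. We use only that $\Theta_h\ge0$, that $\Theta_0=1$, and the time-change formula (Basrak and Segers 2009, Theorem 3.1): for measurable $H\ge0$,
$$E[\Theta_jH(\Theta_{j+\cdot}/\Theta_j)]=E[H(\Theta)1\{\Theta_{-j}>0\}].\tag{1}$$
Let $Y$ be unit Pareto and independent of $\Theta$. Assume that, for some $\delta\in(0,1]$,
$$m_\delta:=E\Big(\sum_h1\{Y\Theta_h>1\}\Big)^{1+\delta}<\infty.\tag{2}$$
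The limiting covariance of the tail empirical process is
$$\rho(x,y)=\sum_hE\min(x,y\Theta_h),\qquad\text{and}\qquad \sigma^2=\rho(1,1).$$
It is continuous and homogeneous of degree one. Since $\sigma^2<\infty$, we have $\sum_h\Theta_h<\infty$ almost surely. Put $Q=\Theta/\sum_h\Theta_h$ and $\theta=E\max_hQ_h$. Under the usual conditions, $\theta$ is the extremal index.

On the line $z=\frac12+i\omega$, let $\mu$ be the Cauchy law $d\omega/\{2\pi(\frac14+\omega^2)\}$. Define
$$S(z)=E\Big|\sum_hQ_h^z\Big|^2,\qquad \kappa=\exp\int\log S\,d\mu ,$$
where $0^z=0$ and the series converges in $L^2(P\otimes\mu)$.

**Theorem 1.** We have $\sigma^2=\int S\,d\mu$ and
$$1/\theta\le\kappa\le\sigma^2.$$
Equality $\kappa=\sigma^2$ holds if and only if $\Theta_h\in\{0,1\}$ almost surely for all $h$. The ratio $\sigma^2/\kappa$ can be arbitrarily large.

**Example.** For autoregressions and max-autoregressions of order one with positive coefficient, $Q$ is a shift of $((1-\lambda)\lambda^j)_{j\ge0}$ for some $\lambda\in(0,1)$. Then
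$$S=\frac{1-\lambda}{|1-\lambda^z|^2},\qquad \sigma^2=\frac{1+\lambda}{1-\lambda},\qquad\kappa=\frac1{1-\lambda}.$$
The optimal combination of Hill estimators is $(\mathrm{Hill}_k-\lambda\,\mathrm{Hill}_{\lambda k})/(1-\lambda)$, which has a negative weight.

### 2.2 The model

Fix $k\to\infty$ with $p=k/n\to0$. Fix integers $\ell\to\infty$ and $r$ with $\ell/r\to0$ and $rp\to0$. Let $c$ be a positive probability density on $[0,1]$ that is Hölder continuous of order $1/2$, and let $C(s)=\int_0^sc$.

We observe the $n$th row $X_1,\dots,X_n$ of a triangular array. It has continuous margins $F_{n,i}$ and absolute regularity coefficients $\beta_n(\cdot)$. For an interval $J$ of indices, put $N_J(x)=\#\{i\in J:F_{n,i}(X_i)>1-px\}$.

**(D) Dependence.** We have $(n/r)\beta_n(\ell)\to0$. For all $x,y>0$, uniformly over intervals $J$ of length $r$,
$$EN_J(x)^{2+\delta}=O(rp),\qquad E[N_J(x)N_J(y)]=rp\{\rho(x,y)+o(1)\}.$$

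**(M) Margins.** There are a continuous strictly decreasing function $q_n$ and numbers $c_{n,i}$ such that
$$nP(X_i>q_n(x))=c_{n,i}\,kx+o(\sqrt{kx}),\tag{3}$$
uniformly in $i$ and $x\in(0,L]$, for each $L<1$. Moreover $\max_i|c_{n,i}-c(i/n)|\to0$, and $C_n(s)=n^{-1}\sum_{i\le ns}c_{n,i}$ satisfies $C_n(1)=1+o(k^{-1/2})$.

Condition (3) says that bias is negligible at every level above the threshold. For a fixed stationary copula, (D) follows from conditions (B1), (B3) and (B4), at all levels, of Bücher and Jennessen (2024); see the proof of their Proposition 6.1. Then (2) follows by Fatou's lemma. Their (B2), (B6) and bias condition give (M). Stationary series have $c\equiv1$.

We consider three estimation problems, each with a target $\tau_n$ and a bound $v_*$. Write $\psi_\gamma(x)=(x^{-\gamma}-1)/\gamma$, with $\psi_0(x)=\log(1/x)$.

- **(C)** The function $q_n$ is arbitrary. The target is $\tau_n=C_n(s)$ for a fixed $s\in(0,1)$, and $v_*=C(s)(1-C(s))\kappa$.
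- **(P)** $q_n(x)=u_nx^{-\gamma_n}$ with $\gamma_n\to\gamma>0$. The target is $\tau_n=\gamma_n$, and $v_*=\gamma^2\kappa$.
- **(GP)** $q_n(x)=u_n+\varsigma_n\psi_{\gamma_n}(x)$ with $\gamma_n\to\gamma>-1/2$. The target is $\tau_n=\gamma_n$, and $v_*=(1+\gamma)^2\kappa$.

### 2.3 The information bound

**Theorem 2.** Fix any $\Theta$ satisfying (2), any $c,\gamma,k,r,\ell$ as above, and one of the three problems. There are laws $P_{n,t}$, defined for each $t\in\mathbb R$ when $n$ is large, with the following properties.

1. For each $t$, the array satisfies (D) and (M), with $\beta_n(\ell)=0$ and with no error term in (3). Its target satisfies $\sqrt k(\tau_{n,t}-\tau_{n,0})\to t$. In (P) and (GP) with $c\equiv1$, every row is strictly stationary.
2. For all estimators $T_n(X_1,\dots,X_n)$ and all nondecreasing $\mathcal L:[0,\infty)\to[0,\infty)$,
$$\sup_{F\subset\mathbb R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{t\in F}E_{n,t}\,\mathcal L\big(\sqrt k\,|T_n-\tau_{n,t}|\big)\ \ge\ \int\mathcal L(|y|)\,\mathcal N(0,v_*)(dy).$$
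3. If $\sqrt k(T_n-\tau_{n,t})$ has the same limit law under $P_{n,t}$ for every $t$, that law is a convolution of $\mathcal N(0,v_*)$ with some distribution.

The bound therefore holds even if $\Theta$ is known and the margins follow the model exactly above the threshold. In particular, when $1/\theta<\kappa$, no estimator has the variance $\gamma^2/\theta$ suggested by declustering throughout the model.

### 2.4 Efficient estimators

Write $X(x)=X_{n-\lfloor kx\rfloor:n}$. The Hill estimator and the integrated scedasis estimator at level $x$ are
$$\hat\gamma_x=\frac1{kx}\sum_{i:X_i>X(x)}\log\frac{X_i}{X(x)},\qquad \hat C_x(s)=\frac1{kx}\sum_{i\le ns}1\{X_i>X(x)\}.$$
Split the sample into $\lfloor n/r\rfloor$ consecutive blocks $J$ of length $r$. Let $\hat N_J(x)$ count the exceedances of $X(x)$ in $J$, and put
$$\hat\rho(x,y)=k^{-1}\sum_J\hat N_J(x)\hat N_J(y).$$

Fix $d\ge3$ and the grid $G_d=\{j2^{-d}:0<j<2^d\}$. Let the real weights $(\hat w_x)_{x\in G_d}$ minimize $\sum_{x,y} w_xw_y\hat\rho(x,y)/(xy)$ subject to $\sum_x w_x=1$. Call the minimum $\hat\kappa$, and set
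$$\tilde\gamma=\sum_x\hat w_x\hat\gamma_x,\qquad\tilde C=\sum_x\hat w_x\hat C_x .$$

For (GP), start from the Pickands estimator
$$\bar\gamma=\log_2\frac{X(1/8)-X(1/4)}{X(1/4)-X(1/2)}.$$
Regress $(X(x))_{x\in G_d}$ on $1,\psi_{\bar\gamma},\partial_\gamma\psi_{\bar\gamma}$ by generalized least squares, with error covariance $(xy)^{-1-\bar\gamma}\hat\rho(x,y)$. If the coefficients are $\hat b_0,\hat b_1,\hat b_2$, put $\check\gamma=\bar\gamma+\hat b_2/\hat b_1$.

**Theorem 3.** Assume (D) and (M). There are constants $\kappa_d\downarrow\kappa$ and $v_d\downarrow(1+\gamma)^2\kappa$ such that, for fixed $d$, the following hold.

1. $\hat\kappa\to\kappa_d$ in probability, and $\sqrt k(\tilde C-C_n)\Rightarrow\sqrt{\kappa_d}\;\mathbb B\circ C$ in the supremum norm, where $\mathbb B$ is a Brownian bridge.
2. Under (P), $\sqrt k(\tilde\gamma-\gamma_n)\Rightarrow\mathcal N(0,\gamma^2\kappa_d)$.
3. Under (GP), $\sqrt k(\check\gamma-\gamma_n)\Rightarrow\mathcal N(0,v_d)$.

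Hence the bounds of Theorem 2 are attained if $d=d_n\to\infty$ slowly enough.

**Tests of homoscedasticity.** Let $c_{n,i}=1+k^{-1/2}\eta(i/n)$, with $\eta$ continuous and $\int\eta=0$. By part 1, $\sqrt{k/\hat\kappa}\,(\tilde C(s)-s)$ converges to $\mathbb B(s)+\kappa_d^{-1/2}\int_0^s\eta$. The resulting Kolmogorov–Smirnov and Cramér–von Mises tests need no bootstrap. Their Pitman efficiency relative to the bootstrap tests of Bücher and Jennessen is $\sigma^2/\kappa_d$.

**Extreme quantiles.** In (P), let $y_n\to0$. Theorems 2 and 3 also hold for the target $\log q_n(y_n)/\log(1/y_n)$, with $q_n(y_n)$ estimated by $X(1/2)(2y_n)^{-\tilde\gamma}$. Indeed, the estimation error is $\tilde\gamma-\gamma_n+o_P(k^{-1/2})$. In the family of Section 5, this target moves by $(t+o(1))/\sqrt k$.

### 2.5 No given threshold

Reweighting also changes the bias, so a comparison at equal $k$ does not settle everything (Drees 2008). The next result accounts for bias.

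Fix $b,D,\gamma>0$ and put $k=(n^b/D)^{2/(2b+1)}$. Let $\mathcal H$ be the class of arrays with stationary rows that satisfy (D) and, for some $u_n>0$ and $\gamma_n\to\gamma$, the Hall–Welsh type condition
$$|P(X_1>u_ny^{-\gamma_n})-y|\le Dy^{1+b},\qquad0<y\le1.\tag{4}$$
For $\Delta>0$, define the risk of a sequence of estimators by
$$R(T)=\sup_{\mathcal H}\ \limsup_{n\to\infty}\ \max_{\pm}P\big(\pm\sqrt k(T_n/\gamma_n-1)>\Delta\big).$$

From now on, $a=\sum_ja_j\delta_{x_j}$ denotes a finitely supported signed measure on $(0,\infty)$. We write
$$a(f)=\sum_ja_jf(x_j),\qquad V(a)=\sum_{j,l}a_ja_l\rho(x_j,x_l),\qquad B(a)=\sum_j|a_j|x_j^{1+b}.$$
Let $\mathrm{id}(x)=x$ and $f_0(x)=x\log(1/x)$. Put
$$K_b=\inf\{V(a)B(a)^{1/b}:\ a(\mathrm{id})=0,\ a(f_0)=1\}.$$

**Theorem 4.** We have $0<K_b<\infty$ and
$$\inf_TR(T)=\bar\Phi\bigg(\frac{2b}{\sqrt{K_b}}\Big(\frac\Delta{2b+1}\Big)^{1+1/(2b)}\bigg),$$
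where $\bar\Phi$ is the standard normal survival function and the infimum is over all estimators. It is approached by linear combinations of log order statistics whose weights are computed from $\hat\rho$, $b$ and $\Delta$.

### 2.6 Scope

The lower bounds are minimax over the dependence structure for a given $\Theta$. A known parametric time series model can allow smaller variances.

When the margins vary in time, the least favourable arrays have a copula that is stationary only asymptotically. Theorem 3 applies under an exactly stationary copula, but I do not claim the heteroscedastic lower bounds for that smaller model. The lower bounds for stationary series carry no such restriction.

No explicit rate is given for $d_n$.

## 3. The Gaussian problem

Apply (1) to the function $y\mapsto H(y)y_{-j}/\sum_hy_h$ and sum over $j$. This gives
$$\sum_jE[Q_jH(Q_{j+\cdot}/Q_j)]=EH(\Theta).\tag{5}$$
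A *cluster* is a pair $(v,Q)$ with $v>0$. Let $\nu$ be the product of Lebesgue measure and the law of $Q$. The *levels* of a cluster are the numbers $v/Q_j$; small levels represent large observations. Let $N(x)$ count the levels in $(0,x]$. By (5),
$$\int N(x)\,d\nu=x,\qquad\int N(x)^{2+\delta}d\nu=m_\delta x,\tag{6}$$
$$\int N(x)N(y)\,d\nu=E\sum_{j,l}\min(xQ_j,yQ_l)=\rho(x,y).\tag{7}$$
The characteristic function of the Cauchy law gives
$$\int x^z\,\overline{y^z}\,d\mu=\min(x,y).\tag{8}$$

The map $z\mapsto1-1/z$ sends $\{\operatorname{Re}z>1/2\}$ onto the unit disc. It sends $1$ to $0$, and $\mu$ to normalized arc length. Let $H^2\subset L^2(\mu)$ be the Hardy space transported by this map.

If $w\ge0$ and $w,\log w\in L^1(\mu)$, let $\Psi_w$ be the outer function with $|\Psi_w|^2=w$ and $\Psi_w(1)=\exp(\frac12\int\log w\,d\mu)$. To a measure $a$ we associate $A(z)=\sum_ja_jx_j^z$. Put $Z_m(z)=\sum_{|j|\le m}Q_j^z$ and $S_m=E|Z_m|^2$.

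**Lemma 5.**

(a) We have $S_m\to S$ in $L^1(\mu)$, $\log S\in L^1(\mu)$, and $V(a)=\int|A|^2S\,d\mu$. In particular, $V(a)>0$ for $a\ne0$.

(b) The functions $A\Psi_w$, with $a$ complex and supported in $(0,1)$, are dense in $H^2$.

*Proof.* (a) By (7) and (8), $Z_m$ is Cauchy in $L^2(P;H^2)$. Its limit $Z$ satisfies $Z(1)=1$ and $S=E|Z|^2$. The convergence of $S_m$ and the formula for $V$ follow. For functions in $H^2$ we have $\int\log|Z|\,d\mu\ge\log|Z(1)|=0$. Jensen's inequality then gives $\int\log S\,d\mu\ge0$.

(b) Consider the closure of the functions $A$ in $L^2(w\,d\mu)$. It contains $1=\lim_{x\uparrow1}x^z$. For $l\ge1$ it contains $z^{-l}=\int_0^\infty e^{-zu}u^{l-1}du/(l-1)!$, because $|e^{-zu}|=e^{-u/2}$. So it contains all polynomials in $1-1/z$. By Beurling's theorem, the polynomial multiples of an outer function are dense in $H^2$ (Rudin 1987, Chapter 17). ∎

All weights $w$ below are even in $\omega$. Hence $\int|A|^2w\,d\mu$ is the sum of its values at $\operatorname{Re}a$ and $\operatorname{Im}a$, and allowing complex $a$ does not change the extremal problems that follow. Define
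$$I_L^w(f)=\sup\Big\{2a(f)-\int|A|^2w\,d\mu:\ \operatorname{supp}a\subset(0,L)\Big\}.$$
Then $I_L(f):=I_L^S(f)=\sup a(f)^2/V(a)$. This is the Fisher information for $t$ when one observes, on $(0,L)$, the function $tf$ plus a Gaussian process with covariance $\rho$.

**Lemma 6.** Let $f_*$, $\mathcal K$ and $v_0$ be as follows.

| | $f_*$ | $\mathcal K$ | $v_0$ |
|---|---|---|---|
| (C) | $x$ | $\{0\}$ | $1$ |
| (P) | $\gamma^{-1}x\log(1/x)$ | $\operatorname{span}\{x\}$ | $\gamma^2$ |
| (GP) | $x^{1+\gamma}\partial_\gamma\psi_\gamma(x)$ | $\operatorname{span}\{x^{1+\gamma},x^{1+\gamma}\psi_\gamma(x)\}$ | $(1+\gamma)^2$ |

Then, for measures supported in $(0,1)$,
$$\inf\{V(a):a(f_*)=1,\ a|_{\mathcal K}=0\}=v_0\kappa,\qquad\min_{f\in f_*+\mathcal K}I_1(f)=\frac1{v_0\kappa}.$$

*Proof.* In terms of $A$, the constraints are:

- in (C), $A(1)=1$;
- in (P), $A(1)=0$ and $A'(1)=-\gamma$;
- in (GP), $A(z)/\{(z-1)(z-1-\gamma)\}$ is entire and equals $1$ at $z=1$. This includes $\gamma=0$.

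Put $G=A\Psi_S$, so that $V(a)=\|G\|^2$. The function $\Psi_S$ has no zeros in the half-plane, so the constraints are finitely many continuous linear conditions on $G\in H^2$. A dense linear subspace meets a closed affine subspace of finite codimension densely. By Lemma 5(b), we may therefore minimize over all $G\in H^2$ that satisfy the conditions.

Write $G$ as $G_1$ times the Blaschke product of the prescribed zeros. In the three cases this product is
$$1,\qquad\frac{z-1}z,\qquad\frac{(z-1)(z-1-\gamma)}{z(z+\gamma)}.$$
Since $\Psi_S(1)=\sqrt\kappa$, the remaining condition fixes $G_1(1)$, with $|G_1(1)|^2=v_0\kappa$. Now $\|G\|=\|G_1\|\ge|G_1(1)|$, with equality for constant $G_1$. This proves the first formula.

For $f\in\operatorname{span}(f_*,\mathcal K)$, we have just seen that $a\mapsto a(f)$ is bounded for the norm $\sqrt V$. Its squared norm is $I_1(f)$. The distance from $f_*$ to the finite-dimensional space $\mathcal K$ is attained, and it equals the norm of $f_*$ on the annihilator of $\mathcal K$. This proves the second formula. ∎

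**Lemma 7.** Let $f(x)=\int_0^x\phi$ with $\phi\in L^2(0,L)$. If $w_m\ge\varepsilon>0$ and $w_m\to w$ in $L^1(\mu)$, then $I_L^{w_m}(f)\to I_L^w(f)$.

*Proof.* By scaling, take $L=1$. Put $\bar a=\sum_ja_j1_{(0,x_j]}$, so that $a(f)=\langle\bar a,\phi\rangle$. By (8), the map $\bar a\mapsto A$ is an isometry. Hence $a(f)=\langle A,\hat\phi\rangle$ for some $\hat\phi\in H^2$. Let $P_+$ be the orthogonal projection onto $H^2$. Lemma 5(b) gives
$$I_1^w(f)=\sup_{G\in H^2}\big\{2\operatorname{Re}\langle G,\hat\phi/\overline{\Psi_w}\rangle-\|G\|^2\big\}=\big\|P_+(\hat\phi/\overline{\Psi_w})\big\|^2,$$
and likewise for $w_m$.

Since $\log w_m\to\log w$ in $L^1(\mu)$, we have $\Psi_{w_m}\to\Psi_w$ pointwise in the half-plane. The norms converge too, so the convergence holds in $H^2$, and hence in $\mu$-measure. As $|1/\Psi_{w_m}|\le\varepsilon^{-1/2}$, dominated convergence completes the proof. ∎

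**Proof of Theorem 1.** Lemma 5(a) with $a=\delta_1$ gives $\sigma^2=\int S\,d\mu$. By Jensen's inequality, $\kappa\le\sigma^2$, with equality exactly when $S$ is constant almost everywhere. By uniqueness of Fourier transforms, this means $\rho(x,y)=\sigma^2\min(x,y)$.

That identity holds if all $\Theta_h\in\{0,1\}$. Conversely, it forces $\min(y,\Theta_h)=\min(1,\Theta_h)=\min(1,y\Theta_h)$ almost surely for each $y\ge1$. Hence $\Theta_h\in\{0,1\}$.

Next let $a$ be supported in $(0,1)$ with $a(\mathrm{id})=1$. The function $\sum_j a_jN(x_j)$ has $\nu$-integral $1$. It vanishes outside the set $\{v\le\max_hQ_h\}$, which has measure $\theta$. Cauchy–Schwarz gives $1\le\theta V(a)$, so $\kappa\ge1/\theta$ by Lemma 6.

Finally, take the moving maximum process with $Q$ a shift of $(j^{-\alpha}/\zeta(\alpha))_{j\ge1}$, where $\alpha>2$ and $\zeta$ is the Riemann zeta function. It satisfies (2) for $\delta<\alpha-2$, and $S=|\zeta(\alpha z)|^2/\zeta(\alpha)$. Both $\zeta(\alpha z)$ and its reciprocal are bounded on the half-plane, so $\kappa=\zeta(\alpha)$. By (7), $\sigma^2=2\zeta(\alpha-1)/\zeta(\alpha)-1$. The ratio $\sigma^2/\kappa$ tends to infinity as $\alpha\downarrow2$. ∎

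## 4. Least favourable time series

Experiments $(\Pi_{n,t})_{t\in\mathbb R}$ are *locally asymptotically normal* (LAN) with information $I$ if, under $\Pi_{n,0}$,
$$\log\frac{d\Pi_{n,t}}{d\Pi_{n,0}}=t\,\Xi_n-\tfrac12t^2I+o_P(1),\qquad\Xi_n\Rightarrow\mathcal N(0,I).$$

The next result shows that a whole time series need contain no more information about its margins than its tail empirical process does. We tilt a Poisson process of clusters in the least informative direction. A vanishing fraction of isolated extremes then corrects the margins exactly.

**Proposition 8.** Let $L\ge1$, let $f(x)=\int_0^x\phi$ with $\phi\in L^2(0,L)$, and let $I_L(f)\le I<\infty$. Let $\phi_{n,t}$ be functions on $(0,L]$ with $\phi_{n,0}=0$ and, locally uniformly in $t$,
$$\|\phi_{n,t}-t\phi\|_2\to0,\qquad\|\phi_{n,t}\|_\infty=o(\sqrt k).\tag{9}$$
Let $\eta$ be a step function on $[0,1]$. Write $c_i=c(i/n)$, $\eta_i=\eta(i/n)$ and
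$$M_{t,i}(x)=c_i\Big\{x+k^{-1/2}\eta_i\int_0^x\phi_{n,t}\Big\}.$$
Then there are LAN experiments $(\Pi_{n,t})$ with information $I\int c\eta^2$, and statistics $\xi_1,\dots,\xi_n>0$ with continuous margins, such that:

(i) $\Pi_{n,t}(\xi_i\le x)=pM_{t,i}(x)$ for $x\le L$.

(ii) For each $t$, the array $(-\xi_i)$ satisfies (D) with $\beta_n(\ell)=0$.

(iii) If $c\equiv\eta\equiv1$, the rows are stationary. Moreover, for $|t|\le1$ and large $n$,
$$|p^{-1}\Pi_{n,t}(\xi_i\le x)-x|\le K\sqrt{x/k},\qquad L\le x\le1/p,$$
where $K$ depends only on $\sigma$ and $I$.

*Proof.* We first work with a fixed $\varepsilon\in(0,1/2]$.

**Step 1: the tilt.** Put
$$\varepsilon_m=1-(1-\varepsilon)E\sum_{|j|\le m}Q_j,\qquad w_m=(1-\varepsilon)S_m+\varepsilon_m .$$
Note that $\varepsilon_m\downarrow\varepsilon$. For $u\in L^2(0,L)$, extended by zero, and $g\in L^2(\nu)$, define
$$(\mathsf Uu)(v,Q)=\sum_{|j|\le m}u(v/Q_j),\qquad(\mathsf Tg)(x)=\sum_{|j|\le m}E[Q_j\,g(xQ_j,Q)].$$
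Cauchy–Schwarz gives $\|\mathsf Uu\|^2\le(2m+1)\|u\|^2$. The substitution $v=xQ_j$ shows that $\mathsf T$, restricted to $(0,L)$, is the adjoint of $\mathsf U$.

Let $\Gamma=(1-\varepsilon)\mathsf T\mathsf U+\varepsilon_m$, an invertible operator on $L^2(0,L)$. By (8), step functions satisfy $\langle\bar a,\Gamma\bar a\rangle=\int|A|^2w_m\,d\mu$. They are dense, so $\langle\phi,\Gamma^{-1}\phi\rangle=I_L^{w_m}(f)$. Define
$$\mathcal I(g)=(1-\varepsilon)\|g\|_{L^2(\nu)}^2+\varepsilon_m^{-1}\|\phi-(1-\varepsilon)\mathsf Tg\|_{L^2(0,L)}^2.$$
For $u=\Gamma^{-1}\phi$ we have $\phi-(1-\varepsilon)\mathsf T\mathsf Uu=\varepsilon_mu$. Therefore $\mathcal I(\mathsf Uu)=\langle u,\Gamma u\rangle=I_L^{w_m}(f)$.

The weights $w_m$ converge in $L^1(\mu)$ to $(1-\varepsilon)S+\varepsilon\ge(1-\varepsilon)S$. By Lemma 7, $\lim_mI_L^{w_m}(f)\le I/(1-\varepsilon)$. Take a large $m\ge1/\varepsilon$ and replace $u$ by a close bounded approximation. Then $g=\mathsf Uu$ is bounded, vanishes for $v>L$, and satisfies
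$$\mathcal I(g)\le I/(1-\varepsilon)+\varepsilon.\tag{10}$$

**Step 2: the series.** Extend $c_i$ and $\eta_i$ constantly beyond $1,\dots,n$. At each time $i\in[1-m,n+m]$, generate an independent Poisson process of clusters with intensity
$$p(1-\varepsilon)c_i(1+tk^{-1/2}\eta_ig)\,d\nu .$$
A cluster $(v,Q)$ born at time $i$ places the level $v/Q_j$ at time $i+j$, for $|j|\le m$. The levels placed at time $i$ form a Poisson process with density $p\lambda_{t,i}$, where
$$\lambda_{t,i}(x)=(1-\varepsilon)\sum_{|j|\le m}c_{i-j}E\big[Q_j\{1+tk^{-1/2}\eta_{i-j}\,g(xQ_j,Q)\}\big].$$
At each time $i\in[1,n]$, add an independent Poisson process of isolated levels with density $p\iota_{t,i}$, where
$$\iota_{t,i}(x)=\begin{cases}\dfrac{M_{t,i}'(x)}{1-pM_{t,i}(x)}-\lambda_{t,i}(x),&x\le L,\\[2ex]\dfrac{c_i}{1-pc_ix}-\lambda_{0,i}(x),&L<x<1/(pc_i).\end{cases}$$
Uniformly on $(0,L]$ we have $\iota_{t,i}=c_i\varepsilon_m+o(1)$, and beyond $L$ we have $\iota_{t,i}\ge c_i\varepsilon_m+o(1)$. So all intensities are positive for large $n$.

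Let $\Pi_{n,t}$ be the joint law of these Poisson processes, and let $\xi_i$ be the smallest level at time $i$. Its hazard rate is $p(\lambda_{t,i}+\iota_{t,i})$, which proves (i).

**Step 3: LAN.** View all points as one Poisson process $\mathcal P$ with intensity $(1+d_{n,t})\Lambda_n$, where $d_{n,0}=0$. By (9), $\|d_{n,t}\|_\infty\to0$. Also, in $L^2(0,L)$,
$$\sqrt k(\iota_{t,i}-\iota_{0,i})=t\,c_i\eta_i\{\phi-(1-\varepsilon)\mathsf Tg\}+o(1).$$
This is uniform in $i$, except at the $O(m)$ indices next to jumps of $\eta$, where the left side is bounded in $L^2$. Since $p/k=1/n$, summing over $i$ gives
$$\int d_{n,1}^2\,d\Lambda_n\to\mathcal I(g)\int c\eta^2,\qquad\int(d_{n,t}-td_{n,1})^2d\Lambda_n\to0.$$
The log-likelihood ratio is
$$\int\log(1+d_{n,t})\,d\mathcal P-\int d_{n,t}\,d\Lambda_n=\int d_{n,t}\,d(\mathcal P-\Lambda_n)-\frac{1+o(1)}2\int d_{n,t}^2\,d\mathcal P .$$
Under $\Pi_{n,0}$, the first term on the right has cumulants $\int d_{n,t}^l\,d\Lambda_n\to0$ for $l\ge3$. The last integral has variance $\int d_{n,t}^4\,d\Lambda_n\to0$. Hence LAN holds with information $\mathcal I(g)\int c\eta^2$.

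**Step 4: dependence.** The series is $2m$-dependent. The $px$-quantile of $\xi_i$ is $x/c_i+o(1)$, uniformly in $i$.

The probability of exceedances at two distinct times equals the intensity of the clusters that cause both, up to $O(p^2)$. Sum over pairs of times in $J$, and use $r\to\infty$ and $rp\to0$. Uniformly in $J$,
$$\frac{E[N_J(x)N_J(y)]}{rp}\to\min(x,y)+(1-\varepsilon)\sum_{\substack{|j|,|l|\le m\\ j\ne l}}E\min(xQ_j,yQ_l).\tag{11}$$

Next, $N_J(x)$ is at most the total number of levels placed below these quantiles during $J$. That number is compound Poisson, with rate $O(rp)\to0$ and jumps at most $2m+1$. Its moment of order $2+\delta$ is therefore the corresponding moment of its jump measure, up to $O(r^2p^2)$. By (6),
$$EN_J(x)^{2+\delta}\le rp\{(1+m_\delta)x+o(1)\}.\tag{12}$$

**Step 5: the bound in (iii).** For $c\equiv\eta\equiv1$, the construction is invariant under time shifts. Write $\Pi_{n,t}(\xi_i>x)=(1-px)\exp\{-pk^{-1/2}e_n(x)\}$. For $x\ge L$,
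$$e_n(x)=tf(L)+o(1)+t(1-\varepsilon)\int_L^x\mathsf Tg ,$$
where the $o(1)$ does not depend on $x$. The definition of $I_L$ gives $|f(L)|\le\sigma\sqrt{IL}$. Moreover,
$$\Big|\int_L^x\mathsf Tg\Big|\le\int|g|N(x)\,d\nu\le\|g\|\,\sigma\sqrt x,$$
and $(1-\varepsilon)\|g\|^2\le2I+1$ by (10). This proves (iii), with $K$ independent of $\varepsilon$ and $L$.

**Step 6: $\varepsilon\to0$.** Choose $\varepsilon\downarrow0$ along a sequence on which $\mathcal I(g)$ converges. Its limit is at most $I$ by (10). The right side of (11) tends to $\rho(x,y)$ by (7).

For fixed $\varepsilon$, all limits above are locally uniform in $t$. It suffices to check (11) and (12) at rational $x,y$, by monotonicity and the continuity of $\rho$. A diagonal argument thus gives $\varepsilon_n\to0$ so slowly that $2m<\ell$ and all conclusions persist. If the limiting information is less than $I\int c\eta^2$, add an independent normal observation that supplies the difference. ∎

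## 5. Proof of Theorem 2

We use the Hájek–Le Cam convolution and minimax theorems (van der Vaart and Wellner 1996, Theorems 3.11.2 and 3.11.5). They state that assertions 2 and 3 hold in any LAN family with information $1/v_*$ in which $\sqrt k(\tau_{n,t}-\tau_{n,0})\to t$.

**Problem (C).** Apply Proposition 8 with $L=1$, $\phi_{n,t}\equiv t$, $I=1/\kappa$ and
$$\eta=\frac{1_{[0,s]}-C(s)}{C(s)(1-C(s))}.$$
Lemma 6 permits this choice of $I$. Put $X_i=q_n(\xi_i)$ for any continuous strictly decreasing $q_n$ on $(0,\infty)$. Then (3) holds exactly, with $c_{n,i}=c_i(1+t\eta_i/\sqrt k)$. We have $\int_0^1c\eta=0$, $\int_0^sc\eta=1$ and $I\int c\eta^2=1/v_*$, as required.

**Problems (P) and (GP).** Here $s$ denotes a small real parameter. Define, respectively,
$$q^s(x)=e^{se_1}x^{-\gamma-s}\qquad\text{or}\qquad q^s(x)=se_2+e^{se_1}\psi_{\gamma+s}(x),$$
and put $f^s=-\partial_sq^s/\partial_xq^s$. As the constants $e_1,e_2$ vary, $f^0$ runs through $f_*+\mathcal K$. By Lemma 6, we can choose them so that $I_1(f^0)=1/v_*$.

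Fix $\alpha$ with $\max(0,-\gamma)<\alpha<1/2$. Direct differentiation shows that, for small $s$,
$$|f^s(x)|/x+|\partial_xf^s(x)|\le Kx^{-\alpha},\qquad0<x\le2.\tag{13}$$
Choose $x_n\to0$ with $kx_n\to0$ and $k^{-1/2}x_n^{-\alpha}\to0$. This is possible because $\alpha<1/2$.

The function $M^s=(q^s)^{-1}\circ q^0$ solves
$$\partial_sM^s=f^s(M^s),\qquad M^0(x)=x,\qquad\partial_s\log\partial_xM^s=(\partial_xf^s)(M^s).$$
Take $s=t/\sqrt k$ with $t$ bounded. By (13), the solution exists on $[x_n,1]$ and stays between $x/2$ and $2x$ for large $n$. On that interval,
$$\sqrt k\,|M^s(x)/x-1|+\sqrt k\,|\partial_xM^s(x)-1|\le K'x^{-\alpha}.$$
For fixed $x$, the same equations give $\sqrt k(\partial_xM^s(x)-1)\to t\,\partial_xf^0(x)$, locally uniformly in $t$.

Let $M$ equal $M^s$ on $[x_n,1]$ and be linear on $[0,x_n]$, with $M(0)=0$. Then $\phi_{n,t}=\sqrt k(M'-1)$ satisfies (9), by dominated convergence and the choice of $x_n$. Apply Proposition 8 with $L=1$, $\eta\equiv1$, $f=f^0$ and $I=1/v_*$. Set
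$$X_i=\begin{cases}q^s(M(\xi_i)),&\xi_i\le1,\\q^0(\xi_i),&\xi_i>1.\end{cases}$$
This is a continuous strictly decreasing function of $\xi_i$, so (D) holds. Also $P(X_i>q^s(y))=pc_iy$ for $y\le M(1)$, and $M(1)\to1$. Thus (M) holds exactly, with $\gamma_n=\gamma+t/\sqrt k$. This proves assertion 1.

Outside an event of probability $O(kx_n)\to0$, every $\xi_i$ is at least $x_n$. Then $X_i=q^0(\xi_i)$ for all $i$, and this map does not depend on $t$. So any estimator agrees, with probability tending to one, with an estimator in the LAN experiment. This gives assertion 3, and assertion 2 for bounded losses. Monotone convergence extends it to all losses. ∎

## 6. Proof of Theorem 3

Define
$$\mathbb W_n(s,x)=k^{-1/2}\sum_{i\le ns}1\{X_i>q_n(x)\}-\sqrt k\,xC_n(s).$$
Let $W$ be centred Gaussian with covariance $C(s\wedge s')\rho(x,y)$. The next lemma uses standard blocking arguments. We prove it because we need it for triangular arrays.

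**Lemma 9.** Assume (D) and (M), with (3) holding uniformly on $(0,L]$ for some $L>0$. For $x,y$ in a finite subset of $(0,L)$, the following hold.

(a) The processes $\mathbb W_n(\cdot,x)$ and the integrals $\int_0^x\mathbb W_n(1,u)\,du/u$ converge jointly to the corresponding functionals of $W$.

(b) For every $K$, $\sup_s\sup_{|u-x|\le K/\sqrt k}|\mathbb W_n(s,u)-\mathbb W_n(s,x)|\to0$ in probability. With probability tending to one, $X(x)=q_n(\hat x)$, where
$$\sqrt k(\hat x-x)=-\mathbb W_n(1,x)+o_P(1).$$

(c) $\hat\rho(x,y)\to\rho(x,y)$ in probability.

*Proof.* By (3), $E\mathbb W_n(s,u)=o(\sqrt u)$ uniformly. So we may centre exactly, also inside the integrals.

Let $\tilde N_J(u)$ count the exceedances of $q_n(u)$ in $J$, and let $s_J=\max J/n$. Monotonicity and the continuity of $\rho$ make the convergence in (D) locally uniform. By (3) and homogeneity, uniformly in blocks $J$ and $u,u'\le L$,
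$$E[\tilde N_J(u)\tilde N_J(u')]=rp\{c(s_J)\rho(u,u')+o(1)\}.\tag{14}$$
The same holds for covariances, because $rp\to0$. For $J'\subset J$, Hölder's inequality between the moments of order $1$ and $2+\delta$ gives
$$E\tilde N_{J'}(u)^2\le Krp\,(\sqrt u\,|J'|/r)^{\delta/(1+\delta)}.\tag{15}$$

The joint law of $M$ blocks separated by gaps of length $\ell$ is within $M\beta_n(\ell)$ in total variation of the product law (Eberlein 1984). Apply this to the even and odd blocks separately, and use Kolmogorov's inequality. For centred functions $Y_J$ of the blocks, we obtain
$$P\Big(\max_s\Big|\sum_{s_J\le s}Y_J\Big|>\epsilon\sqrt k\Big)\le\frac4{\epsilon^2k}\sum_JEY_J^2+o(1).\tag{16}$$

(a) We have $\sum_JE\tilde N_J(L)^{2+\delta}=O(k)$. Hence $\max_J\tilde N_J(L)=o_P(\sqrt k)$, and incomplete blocks are negligible. By (15) and (16), so are the last $\ell$ observations of all blocks.

The shortened blocks may be taken independent. They satisfy Lyapunov's condition and (14). The invariance principle for independent triangular arrays gives the convergence of the processes.

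For the integrals, Minkowski's inequality and (15) give
$$\Big\|\int_0^\epsilon\tilde N_J(u)\,\frac{du}u\Big\|_2\le K\sqrt{rp}\;\epsilon^{\delta/(4+4\delta)}.$$
By (16), the part over $(0,\epsilon)$ is negligible as $\epsilon\to0$. By (14) and (16), the part over $(\epsilon,x)$ is approximated in probability by Riemann sums as the mesh tends to zero. This proves (a).

(b) By (14) and (16), the increment tends to zero uniformly in $s$ along each sequence $u=x+j\epsilon/\sqrt k$. The counts are monotone in $u$, so interpolating between these points costs at most $2\epsilon$. This proves the first claim.

The number of exceedances of $q_n(x+v/\sqrt k)$ is therefore $kx+\sqrt k\{v+\mathbb W_n(1,x)+o_P(1)\}$, uniformly for bounded $v$. Comparing it with $\lfloor kx\rfloor$ at $v=-\mathbb W_n(1,x)\pm\epsilon$ proves the second claim.

(c) By (14), the mean of $k^{-1}\sum_J\tilde N_J(x)\tilde N_J(y)$ tends to $\rho(x,y)$. Couple the even and odd blocks to independent ones. By the von Bahr–Esseen inequality, each centred sum then has absolute moment $O(k^{-\delta/2})$ of order $1+\delta/2$. So the sum converges in probability. By (b), with probability tending to one, $\hat\rho(x,y)$ lies between the sums at $(x-\epsilon,y-\epsilon)$ and $(x+\epsilon,y+\epsilon)$. Let $\epsilon\to0$. ∎

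We now prove the theorem. The matrix $(\rho(x,y))_{x,y\in G_d}$ is positive definite by Lemma 5(a). By Lemma 9(c), $\hat w$ and $\hat\kappa$ converge to the minimizer $w$ and the minimum $\kappa_d$ computed from $\rho$. With $a=\sum_x(w_x/x)\delta_x$, this is problem (C) of Lemma 6 restricted to $G_d$. Let $v_d$ be the minimum in problem (GP) of that lemma, restricted to $G_d$.

Any measure satisfying the constraints in Lemma 6 can be approximated by dyadic measures that satisfy them. Move its atoms slightly, then restore the constraints by a small correction on $G_3$, where the constraint functions are linearly independent. Hence $\kappa_d\downarrow\kappa$ and $v_d\downarrow(1+\gamma)^2\kappa$.

**Part 1.** By Lemma 9(b), uniformly in $s$,
$$\sqrt k\{\hat C_x(s)-C_n(s)\}=x^{-1}\{\mathbb W_n(s,x)-C(s)\mathbb W_n(1,x)\}+o_P(1).$$
The limiting covariance is $\{C(s\wedge s')-C(s)C(s')\}\rho(x,y)/(xy)$. Taking the weighted sum proves part 1.

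**Part 2.** Under (P),
$$\hat\gamma_x=\frac{\gamma_n}{kx}\int_0^{\hat x}\#\{i:X_i>q_n(u)\}\,\frac{du}u .$$
Lemma 9 gives, jointly in $x\in G_d$,
$$\sqrt k(\hat\gamma_x-\gamma_n)\Rightarrow\frac\gamma x\Big\{\int_0^xW(1,u)\,\frac{du}u-W(1,x)\Big\}.$$
By Lemma 5(a), $W(1,u)\mapsto u^z$ extends to an isometry into $L^2(S\,d\mu)$. It sends the expression in braces to $x^z(1/z-1)$. Since $|1/z-1|=1$ on the line, the limiting covariance is $\gamma^2\rho(x,y)/(xy)$. This proves part 2, and explains why the same weights serve both problems.

**Part 3.** By Lemma 9(b), $\bar\gamma-\gamma_n=O_P(k^{-1/2})$ and
$$\frac{X(x)-u_n}{\varsigma_n}=\psi_{\bar\gamma}(x)+(\gamma_n-\bar\gamma)\partial_\gamma\psi_{\bar\gamma}(x)+\frac{\mathbb W_n(1,x)}{\sqrt k\,x^{1+\gamma}}+o_P(k^{-1/2}).$$
Hence $\hat b_1/\varsigma_n=1+O_P(k^{-1/2})$ and
$$\hat b_2/\varsigma_n=\gamma_n-\bar\gamma+k^{-1/2}a(\mathbb W_n(1,\cdot))+o_P(k^{-1/2}).$$
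By the Gauss–Markov theorem, $a$ is the measure on $G_d$ that attains $v_d$. Part 3 follows. The final statement of the theorem is a diagonal argument. ∎

## 7. Proof of Theorem 4

Put $q_n(x)=u_n(px)^{-\gamma_n}$. Since $Dp^b=k^{-1/2}$, condition (4) reads
$$|p^{-1}P(X_1>q_n(x))-x|\le k^{-1/2}x^{1+b},\qquad0<x\le1/p.\tag{17}$$
Call $a$ *normalized* if $a(\mathrm{id})=0$ and $a(f_0)=1$. Define
$$\Omega(\Delta)=\sup_{a\text{ normalized}}\frac{\Delta-B(a)}{\sqrt{V(a)}}.$$

**The constant.** The dilation $a\mapsto\sum_j(a_j/\lambda)\delta_{\lambda x_j}$ preserves normalization. It multiplies $V$ by $1/\lambda$ and $B$ by $\lambda^b$. The best $\lambda$ satisfies $\lambda^bB(a)=\Delta/(2b+1)$. Hence $\Omega(\Delta)$ is the argument of $\bar\Phi$ in the theorem.

Clearly $K_b<\infty$. By the proof of Lemma 6, $a\mapsto a(f_0)$ is bounded for $\sqrt V$ on measures supported in $(0,1)$. Extend it to a bounded functional $a\mapsto a(f)$ on all measures. Then $f=f_0$ on $(0,1)$ and $|f(x)|\le K\sqrt x$. So, after enlarging $K$, we have $|f(x)-f_0(x)|\le Kx^{1+b}$.

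Thus $1\le K\{\sqrt{V(a)}+B(a)\}$ for every normalized $a$. Dilating until $B(a)=1/(2K)$ gives $V(a)B(a)^{1/b}\ge(2K)^{-2-1/b}$. Hence $K_b>0$.

**Upper bound.** For normalized $a$, let $T^a=\sum_ja_jx_j\log X(x_j)$. Apply Lemma 9 to the variables $F_{n,1}(X_i)$, which satisfy (3) exactly at all levels with the function $1-px$. With $\mathbb W_n$ their tail empirical process,
$$p^{-1}\{1-F_{n,1}(X(x))\}=x-k^{-1/2}\mathbb W_n(1,x)+o_P(k^{-1/2}).$$
By (17) and monotonicity, $X(x)=q_n(\hat x)$ with probability tending to one, and $\hat x\to x$ in probability. Using (17) again, $|\sqrt k(\hat x-x)+\mathbb W_n(1,x)|\le x^{1+b}+o_P(1)$. Since $T^a/\gamma_n-1=\sum_ja_jx_j\log(x_j/\hat x_j)$, we get
$$\big|\sqrt k(T^a/\gamma_n-1)-a(\mathbb W_n(1,\cdot))\big|\le B(a)+o_P(1).$$
Therefore $R(T^a)\le\bar\Phi\big((\Delta-B(a))/\sqrt{V(a)}\big)$, and so $\inf_TR(T)\le\bar\Phi(\Omega(\Delta))$.

To choose the weights from the data, maximize the ratio over normalized measures on $\{j2^{-d}:1\le j\le4^d\}$, with $\hat\rho$ in place of $\rho$. As in Section 6, the maximum $\Omega_d$ computed from $\rho$ increases to $\Omega(\Delta)$.

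Once $\Omega_d>0$, the maximizer lies in the compact set $\{B\le\Delta\}$. It is unique, because $B+\Omega_d\sqrt V$ is strictly convex on the normalized measures. By Lemma 9(c), the estimated maximizer converges to it in probability. The resulting estimator has risk at most $\bar\Phi(\Omega_d)$.

**Lower bound: the hardest direction.** Fix $\Delta'>\Delta$ and put $\Omega=\Omega(\Delta')$. Whenever $a(\mathrm{id})=0$,
$$\Delta'|a(f_0)|\le\Omega\sqrt{V(a)}+B(a).$$
Give pairs $(a,a')$ the norm $\Omega\sqrt{V(a)}+B(a')$. By Hahn–Banach, extend the functional $(a,a)\mapsto\Delta'a(f_0)$ from the subspace $\{(a,a):a(\mathrm{id})=0\}$, with norm at most one. The extension has the form $a(f)+a'(e)$ for two functions $f$ and $e$. For some constant $e_0$,
$$f=\Delta'f_0+e_0\,\mathrm{id}-e,\qquad|a(f)|\le\Omega\sqrt{V(a)},\qquad|e(x)|\le x^{1+b}.$$
Both functions are continuous, because $\rho$ is.

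Let $\Lambda$ be a random variable with a smooth density supported in $[1-\epsilon,1]$. Replace $f(x)$ by $E[f(\Lambda x)/\Lambda]$, and likewise $e$. The identity for $f$ persists with a new $e_0$, and so does the bound on $e$. In addition, $e$ is now smooth with $|e'(x)|\le Kx^b$. By dilation, $I_L(f)\le I:=\Omega^2/(1-\epsilon)$ for every $L$.

**Lower bound: two time series.** Put $s=t/\sqrt k$. Define $y_s(x)=\exp(se_0)\,x^{1-s\Delta'}$ for $x\ge k^{-2}$, and extend it linearly to $y_s(0)=0$. On $(0,L]$, let
$$M=y_s-s\,e(y_s).$$
Then $\phi_{n,t}=\sqrt k(M'-1)$ converges pointwise to $tf'$. It is bounded by a constant times $1+\min(|\log x|,\log k)$. Both statements are locally uniform in $t$, so (9) holds. Apply Proposition 8 with $c\equiv\eta\equiv1$, and set
$$\gamma_{n,t}=\frac\gamma{1-s\Delta'},\qquad q_n(y)=\{\exp(-se_0)\,y\}^{-\gamma_{n,t}},\qquad X_i=q_n(y_s(\xi_i)).$$
These arrays are stationary and satisfy (D).

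We check (17) for $t=\pm1$. For $y\le y_s(L)$ we have $p^{-1}P(X_1>q_n(y))=y-se(y)$, so (17) holds there.

Now let $y=y_s(x)\le1/p$ with $x\ge L$. Then $\log x=O(\log k)$, so $y/x\to1$ uniformly and $|y-x|\le K'k^{-1/2}x(1+\log x)$. By Proposition 8(iii),
$$|p^{-1}P(X_1>q_n(y))-y|\le k^{-1/2}\{K\sqrt x+K'x(1+\log x)\}.$$
This also holds when $x>1/p$, since the probability is then $1$ and $y\le1/p<x$. The constants $K,K'$ do not depend on $L$. Choose $L$ so large that the expression in braces is at most $x^{1+b}/2$ for $x\ge L$. Then (17) holds for large $n$. After changing finitely many rows, both arrays belong to $\mathcal H$.

With probability $1-O(1/k)$ we have $X_i=\xi_i^{-\gamma}$ for all $i$, and this map does not depend on $t$. By LAN and the Neyman–Pearson lemma, any estimator satisfies
$$\liminf_n\{P_{n,-1}(T_n>\gamma)+P_{n,1}(T_n\le\gamma)\}\ge2\bar\Phi(\sqrt I).$$
Since $\sqrt k(\gamma/\gamma_{n,\pm1}-1)=\mp\Delta'$, each of these events is an error counted by $R$. Hence $R(T)\ge\bar\Phi(\sqrt I)$. Let $\epsilon\downarrow0$ and $\Delta'\downarrow\Delta$. ∎
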